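\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,cite}
\usepackage[colorlinks=false]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rk}{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\x}{\widetilde x}
\newcommand{\Ht}{\widetilde H}
\newcommand{\hPhi}{\widehat\Phi}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title[A converse theorem for Kahan-Hirota-Kimura discretizations]
{A converse theorem for integrals of Kahan-Hirota-Kimura discretizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Celledoni, McLachlan, Owren and Quispel showed that the Kahan-Hirota-Kimura discretization of a cubic Hamiltonian system with constant Poisson structure has a rational integral. We prove the converse in every dimension $n\geq3$, for all quadratic vector fields whose leading part satisfies an explicit generic condition. For all but finitely many step sizes, the discretization of such a field has a nonconstant rational integral if and only if the field is Hamiltonian with constant Poisson structure. In that case every rational integral is a function of the known one.
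\end{abstract}

\section{Introduction}

In this paper we decide which quadratic vector fields with a generic leading part have a Kahan-Hirota-Kimura discretization with a rational integral, and we find all such integrals.

The discretization goes back to Kahan \cite{Kah93} and to the work of Hirota and Kimura on spinning tops \cite{HK00E,HK00L}. Many examples in which it retains integrals of motion are collected in \cite{PPS11}. For a system $\dot x=f(x)$ with
\begin{equation}
\label{vectorfield}
f(x)=Q(x)+Bx+c,\qquad x\in\C^n,
\end{equation}
where $Q$ is a vector of quadratic forms, one step of size $2\epsilon$ is defined by
\begin{equation}
\label{KHK}
\frac{\x-x}{2\epsilon}=Q(x,\x)+\frac12B(x+\x)+c.
\end{equation}
Here $Q(\cdot,\cdot)$ is the symmetric bilinear map with $Q(x,x)=Q(x)$. Solving for $\x$ gives the birational map
\begin{equation*}
\x=\Phi(x,\epsilon)=x+2\epsilon\left(I-\epsilon f'(x)\right)^{-1}f(x).
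\end{equation*}
We allow complex coefficients throughout, so real systems are included.

The central general result on integrals of $\Phi$ is due to Celledoni, McLachlan, Owren and Quispel \cite{CMOQ13}. If $f=J\nabla H$ with a cubic polynomial $H$ and a constant skew-symmetric matrix $J$, then $\Phi$ preserves
\begin{equation}
\label{CMOQ}
\Ht(x,\epsilon)=H(x)+\frac{2\epsilon}{3}\nabla H(x)^T\left(I-\epsilon f'(x)\right)^{-1}f(x).
\end{equation}
Zander \cite{Zan16} gave a combinatorial proof of this fact by expanding in $\epsilon$, and asked for the mechanism that produces or obstructs integrals of $\Phi$. An algebraic proof was given by Suris \cite{Sur24}. Analogues for equations of higher order are obtained in \cite{MMQ23,GS26}, and further families of vector fields for which $\Phi$ has integrals are found in \cite{CMMOQ14,PZ17,CMOQ19}.

Much less is known about necessary conditions. The method of Darboux polynomials \cite{CEMOQT} finds integrals up to a chosen degree, and the necessary conditions of \cite{BCMOQ24} concern integrals built from aromatic functions. In the plane, invariant pencils and singularities of $\Phi$ have been analyzed in \cite{PSS19,Zan21}. For $n\geq3$ we know of no earlier criterion that does not restrict the form of the integral. We give one under the following hypothesis, which involves neither $B$, $c$ nor $\epsilon$.

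\begin{defn}
\label{def:Q}
The quadratic map $Q$ is \textbf{degenerate} if there are nonzero vectors $a,b\in\C^n$, a nonzero covector $\xi$ and numbers $s,t\in\C$ such that
\begin{equation}
\label{degenerate}
\begin{gathered}
\pair{\xi}{a}=\pair{\xi}{b}=0,\qquad \pair{\xi}{Q(a,\cdot)}=s\xi,\qquad \pair{\xi}{Q(b,\cdot)}=t\xi,\\
Q(a,b)=sb+ta.
\end{gathered}
\end{equation}
Otherwise $Q$ is \textbf{nondegenerate}.
\end{defn}

Our main result is the following.

\begin{thm}
\label{thm:main}
Let $n\geq3$, and let $f$ be a vector field (\ref{vectorfield}) with nondegenerate $Q$ and arbitrary $B$ and $c$. There is a finite set $N\subset\C$, containing $0$, such that for every $\epsilon\notin N$ the following are equivalent.
\begin{enumerate}
\item[(i)] $f=J\nabla H$ for a constant skew-symmetric matrix $J$ and a cubic polynomial $H$.
\item[(ii)] $\Phi(\cdot,\epsilon)$ has a nonconstant rational integral.
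\item[(iii)] $\Phi(\cdot,\epsilon)$ preserves a pencil of hypersurfaces, that is, $F\circ\Phi=\mu\circ F$ for a nonconstant rational function $F$ and a M\"obius transformation $\mu$.
\end{enumerate}
If these conditions hold, then $J$ is invertible, so that $n$ is even, and every $F$ as in (iii) is a rational function of $\Ht(\cdot,\epsilon)$. If $B=0$ and $c=0$, one can take $N=\{0\}$.
\end{thm}

The implication (i)$\Rightarrow$(ii) is the theorem of \cite{CMOQ13}. What we add is the converse and the description of all integrals. Nothing is assumed about the degree of $F$, about its dependence on $\epsilon$, or about its relation to an integral of $f$.

The hypothesis on $Q$ is generic, and it remains so among fields with a conserved quantity.

\begin{prop}
\label{prop:generic}
Let $n\geq3$. The nondegenerate $Q$ form a dense Zariski open subset of each of the following vector spaces:
\begin{enumerate}
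\item all quadratic maps;
\item the maps $J\nabla H$, where $H$ is a cubic form and $J$ is a fixed invertible skew-symmetric matrix;
\item the quadratic maps with $x^TQ(x)=0$ for all $x$.
\end{enumerate}
\end{prop}

\begin{cor}
\label{cor:dense}
Let $n\geq3$, and let $f$ be real with nondegenerate $Q$. Suppose that (i) fails, as it does if $n$ is odd or $\operatorname{div}f\neq0$. Then, for all but finitely many $\epsilon\in\R$, no iterate of $\Phi$ has a nonconstant rational integral, and the orbit of almost every point of $\R^n$ is Zariski dense. This applies to $f=Q+Bx$ for generic $Q$ with $x^TQ(x)=0$ and any skew-symmetric $B$, although $f$ conserves $x^Tx$.
\end{cor}

\begin{rk}
Neither hypothesis of theorem \ref{thm:main} can be omitted. A counterexample for $n=2$ is given in example \ref{ex:plane}. For $n\geq3$, the map $Q$ is degenerate as soon as $\dot x=Q(x)$ has an invariant complex hyperplane (remark \ref{rk:hyperplane}). This is the case for the Euler top, whose discretization is integrable.
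\end{rk}

The proof follows the singularities of $\Phi$, in the spirit of singularity confinement \cite{GRP91}. The maps $\Phi$ and $\Phi^{-1}$ are singular along irreducible varieties $Z^+$ and $Z^-$ of codimension two, both of geometric genus $n$. An invariant pencil forces the orbit of $Z^-$ to reach $Z^+$, and B\'ezout's theorem leaves room for at most one variety in between. The existence of this intermediate variety yields a linear system, whose solution is the matrix $J$. The pattern that we find is the higher-dimensional form of the configuration of nine base points described for planar Hamiltonian systems in \cite{PSS19}.

\section{Determinantal maps}

This section collects the geometry of maps defined by bilinear equations. Such maps are classical under the name of determinantal Cremona transformations, see for instance \cite{GP06}. We prove the facts that we need.

Let $n\geq3$, $W=\C^n$ and $V=\C\oplus W$. We write elements of $V$ as $X=(x_0,x)$, $Y=(y_0,y)$, and we put $O=(1,0)$. The letters $\xi,\eta,\theta$ denote elements of $W^*$. A nonzero vector and the corresponding point of projective space are denoted by the same letter.

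\begin{defn}
For a bilinear map $R\colon V\times V\to W$ we write $R(X,Y,\xi)=\pair{\xi}{R(X,Y)}$. We call $R$ \textbf{nondegenerate} if there are no nonzero $X,Y,\xi$ with
\begin{equation}
\label{critical}
R(\cdot,Y,\xi)=0,\qquad R(X,\cdot,\xi)=0,\qquad R(X,Y,\cdot)=0.
\end{equation}
\end{defn}

This is the condition that the hyperdeterminant of $R$ does not vanish \cite[Chapter 14]{GKZ94}. For $\epsilon\neq0$, in the coordinates $X=(1,2\epsilon x)$ and $Y=(1,2\epsilon\x)$, equation (\ref{KHK}) becomes $R_\epsilon(X,Y)=0$, where
\begin{equation}
\label{Reps}
R_\epsilon(X,Y)=x_0y-y_0x-Q(x,y)-\epsilon B(x_0y+y_0x)-4\epsilon^2x_0y_0c.
\end{equation}
This formula also makes sense at $\epsilon=0$, where it describes the discretization of the homogeneous field $Q$.

\begin{lemma}
\label{lem:R0}
The map $Q$ is nondegenerate if and only if $R_0$ is. In this case $R_\epsilon$ is nondegenerate for all but finitely many $\epsilon$.
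\end{lemma}

\begin{proof}
For $R=R_0$, $X=(s,a)$ and $Y=(-t,b)$, equations (\ref{critical}) coincide with (\ref{degenerate}). If $a=0$, they give $s=0$, so $X\neq0$ is equivalent to $a\neq0$. The same holds for $Y$ and $b$. The set of $\epsilon$ for which $R_\epsilon$ is degenerate is Zariski closed, since $X,Y,\xi$ range over projective spaces. It does not contain $0$, so it is finite.
\end{proof}

\begin{defn}
The \textbf{graph} of $R$ is
\begin{equation*}
\Gamma=\{(X,Y)\in\PP(V)\times\PP(V)\colon R(X,Y)=0\},
\end{equation*}
with projections $\pi_1,\pi_2$. In $\PP(V)\times\PP(W^*)$ we define
\begin{equation*}
S^+=\{(X,\xi)\colon R(X,\cdot,\xi)=0\},\qquad S^-=\{(Y,\xi)\colon R(\cdot,Y,\xi)=0\}.
\end{equation*}
The \textbf{singular sets} $Z^+,Z^-\subset\PP(V)$ are the projections of $S^+,S^-$.
\end{defn}

Thus $Z^+$ is the set where the $n\times(n+1)$ matrix $R(X,\cdot)$ has rank less than $n$. Let $\hPhi(X)\in V$ be the vector of signed maximal minors of this matrix. It has degree $n$ in $X$, satisfies $R(X,\hPhi(X))=0$, and vanishes exactly on $Z^+$.

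For each of $\Gamma$, $S^+$ and $S^-$, a linear dependence between the differentials of the defining equations is the same thing as a solution of (\ref{critical}). In the rest of this section $R$ is nondegenerate. Then these three varieties are smooth complete intersections, of dimensions $n$, $n-2$ and $n-2$.

We write $p_g$ for the geometric genus, that is, the dimension of the space of holomorphic forms of top degree on a smooth projective model. Recall that a variety with $p_g>0$ is not uniruled.

\begin{lemma}
\label{lem:S}
The following statements hold for $S^-$, and likewise for $S^+$.
\begin{enumerate}
\item[(a)] $S^-$ is irreducible and its canonical bundle is $\OO(0,1)$. The sections of this bundle are the linear forms in $\xi$, so that $p_g(S^-)=n$.
\item[(b)] No nonzero quadratic form in $Y$, and no nonzero quadratic form in $\xi$, vanishes on $S^-$.
\item[(c)] Every bilinear form in $(Y,\xi)$ that vanishes on $S^-$ equals $R(A,Y,\xi)$ for some $A\in V$.
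\item[(d)] Both projections of $S^-$ are birational onto their images. The variety $Z^-$ is irreducible, of codimension two and degree $n(n+1)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The variety $S^-\subset\PP^n\times\PP^{n-1}$ is cut out by $n+1$ equations of bidegree $(1,1)$. By adjunction its canonical bundle is $\OO(0,1)$. Its ideal sheaf $\mathcal I$ has the Koszul resolution
\begin{equation*}
0\to\mathcal K_{n+1}\to\dotsb\to\mathcal K_1\to\mathcal I\to0,\qquad \mathcal K_k=\OO(-k,-k)^{\oplus\binom{n+1}{k}}.
\end{equation*}
The bundle $\OO(i,j)$ has no cohomology if $-n\leq i\leq-1$ or $1-n\leq j\leq-1$.

Twist by $\OO(0,j)$ with $j=0,1,2$. Then $\mathcal K_1,\dotsc,\mathcal K_n$ have no cohomology, and $\mathcal K_{n+1}$ has cohomology at most in degree $2n-1$. Hence $H^i(\mathcal I(0,j))=H^{i+n}(\mathcal K_{n+1}(0,j))=0$ for $i=0,1$, because $n\geq3$. So restriction of forms of degree $j$ in $\xi$ is an isomorphism onto $H^0(S^-,\OO(0,j))$. For $j=0$ this shows that $S^-$ is connected, hence irreducible. For $j=1,2$ it gives the rest of (a) and the second half of (b).

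After twisting by $\OO(2,0)$, no $\mathcal K_k$ has cohomology: use the second factor for $k\leq n-1$ and the first factor for $k=n,n+1$. This gives the first half of (b). After twisting by $\OO(1,1)$, only $\mathcal K_1$ has cohomology, which gives (c).

The fibers of both projections are linear spaces. Since $S^-$ is not uniruled, the general fiber is a point. The degree of $Z^-$ is therefore the coefficient of $h_1^nh_2^{n-1}$ in $h_1^{n-2}(h_1+h_2)^{n+1}$, which is $\binom{n+1}{2}$.
\end{proof}

Let $L_1,L_2$ be the pullbacks to $\Gamma$ of the hyperplane class under $\pi_1,\pi_2$. Put $E^+=\pi_1^{-1}(Z^+)$ and $E^-=\pi_2^{-1}(Z^-)$.

\begin{lemma}
\label{lem:Gamma}
The graph $\Gamma$ is irreducible, and $L_1,L_2$ form a basis of its Picard group. The map $\pi_1$ is an isomorphism over $\PP(V)\setminus Z^+$, and it is the blow-up of $Z^+$ near a general point of $Z^+$. The set $E^+$ is an irreducible divisor of class $nL_1-L_2$. The same holds for $\pi_2$, $Z^-$ and $E^-$, with $L_1$ and $L_2$ interchanged.
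\end{lemma}

\begin{proof}
The first statement is the Lefschetz hyperplane theorem \cite[Section 3.1]{Laz04}, as $\Gamma$ is a smooth complete intersection of ample divisors and has dimension at least three. Outside $Z^+$ the inverse of $\pi_1$ is $X\mapsto(X,\hPhi(X))$.

At a general point of $Z^+$ the matrix $R(X,\cdot)$ has rank $n-1$, by lemma \ref{lem:S}(d). Near this point, row and column operations reduce it to an identity block of size $n-1$ and a row $(\varphi_1,\varphi_2)$. The equations of $S^+$ reduce to $\varphi_1=\varphi_2=0$, so $d\varphi_1$ and $d\varphi_2$ are independent. The equations of $\Gamma$ reduce to $\varphi_1z_1+\varphi_2z_2=0$ with $z\in\PP^1$. This is the blow-up.

On $\Gamma$ we have $\hPhi(X)=eY$ for a section $e$ of $nL_1-L_2$, whose zero set is $E^+$. So $E^+$ is the union of the prime divisors contracted by $\pi_1$. These divisors, together with $L_1$, form a basis of the Picard group. Hence there is exactly one of them. The section $e$ vanishes on it to order one, because the class $nL_1-L_2$ is primitive.
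\end{proof}

In particular, $R$ defines a birational map $\Phi=\pi_2\circ\pi_1^{-1}$ of $\PP(V)$. The next two lemmas control the images of $Z^-$ under $\Phi$.

\begin{lemma}
\label{lem:contraction}
Let $C\subset\Gamma$ be irreducible of dimension $n-2$ with $p_g(C)>0$. Then either $\pi_2(C)=Z^-$, or $\pi_2$ is a local isomorphism at the general point of $C$.
\end{lemma}

\begin{proof}
Otherwise $T=\pi_2(C)$ is a proper closed subset of $Z^-$. Then $\pi_2^{-1}(T)$ is a proper closed subset of the irreducible divisor $E^-$, so $C$ is one of its irreducible components. Take a point of $C$ that lies on no other component. The fiber of $\pi_2$ through this point is a linear space of positive dimension inside $\pi_2^{-1}(T)$, so it lies in $C$. Thus $C$ is uniruled, a contradiction.
\end{proof}

The following is an elementary case of the bound of Castelnuovo and Harris \cite{Har81}.

\begin{lemma}
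\label{lem:genus}
Let $Z\subset\PP(V)$ be irreducible of dimension $n-2$ with $p_g(Z)=n$. Then $\deg Z\geq n+1$. If equality holds, then the homogeneous coordinates of $\PP(V)$, restricted to $Z$, are proportional to holomorphic $(n-2)$-forms on a smooth model of $Z$.
\end{lemma}

\begin{proof}
Let $\Lambda\subset V^*$ be the space of linear forms that vanish at a general point of $\PP(V)$. It has no base point on $Z$, and it maps $Z$ birationally onto a hypersurface of degree $e=\deg Z$ in $\PP^{n-1}$. By adjunction, every holomorphic $(n-2)$-form on a smooth model of $Z$ can be written as $P\omega_\Lambda$. Here $P$ is a homogeneous polynomial of degree $e-n$ in the elements of $\Lambda$, and $\omega_\Lambda$ is a fixed rational form with values in $\OO(n-e)$. Since $p_g(Z)=n>1$, we get $e\geq n+1$.

If $e=n+1$, a comparison of dimensions shows that the space of holomorphic forms is $\Lambda\omega_\Lambda$. For a second general point it also equals $\Lambda'\omega_{\Lambda'}$. The rational function $\rho=\omega_\Lambda/\omega_{\Lambda'}$ therefore satisfies $\rho\Lambda=\Lambda'$ on $Z$. As $\Lambda$ has no base point, $\rho$ is regular on $Z$, hence constant. Since $\Lambda+\Lambda'=V^*$, the form $\lambda\omega_\Lambda$ is holomorphic for every $\lambda\in V^*$.
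\end{proof}

\section{Proof of theorem \ref{thm:main}}

We first state what an invariant pencil implies for an arbitrary nondegenerate bilinear map. The proof is deferred to section \ref{sec:pencil}. By the degree of a pencil we mean the common degree of $P$ and $P'$, where $F=P/P'$ with coprime homogeneous polynomials on $V$. Its members are the hypersurfaces defined by the nonzero linear combinations of $P$ and $P'$.

\begin{prop}
\label{prop:pencil}
Let $n\geq3$, let $R$ be nondegenerate, and suppose that $\Phi$ preserves a pencil of degree $d$. Then $d=m(n+1)$ for a positive integer $m$, and one of the following holds.
\begin{enumerate}
\item $\hPhi\circ\hPhi$ vanishes identically on $Z^-$.
\item The varieties $Z^-$, $Z^0=\Phi(Z^-)$ and $Z^+$ are distinct and of codimension two, and their degrees add up to $(n+1)^2$. Every member of the pencil has multiplicity at least $m$ along each of them. Moreover, there are linear maps $\iota,\alpha\colon W^*\to V$, with $\iota\neq0$, such that
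\begin{equation}
\label{cyclic}
R(Y,\iota\xi,\eta)=R(\alpha\eta,Y,\xi)\qquad\text{for all }Y,\xi,\eta.
\end{equation}
\end{enumerate}
\end{prop}

From now on $Q$ is nondegenerate and $R=R_\epsilon$. We rule out case (1) and then solve (\ref{cyclic}). Both steps are carried out at $\epsilon=0$ and extended to all but finitely many $\epsilon$.

\begin{lemma}
\label{lem:short}
For all but finitely many $\epsilon$, the map $\hPhi\circ\hPhi$ of $R_\epsilon$ does not vanish identically on $Z^-$.
\end{lemma}

\begin{proof}
Over the set of $\epsilon$ for which $R_\epsilon$ is nondegenerate, the varieties $S^-$ form a smooth family. The condition $\hPhi(\hPhi(Y))\neq0$ defines a Zariski open subset of the total space. Its image in the $\epsilon$-line is Zariski open, because smooth morphisms are open. It is therefore enough to treat $\epsilon=0$, where
\begin{equation*}
R_0(X,Y,\xi)=x_0\pair{\xi}{y}-y_0\pair{\xi}{x}-\pair{\xi}{Q(x,y)}.
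\end{equation*}

Suppose that $\hPhi\circ\hPhi$ vanishes on $Z^-$. Then either $Z^-=Z^+$, or $\Phi$ is defined at the general point of $Z^-$ and maps it into $Z^+$. In the second case, lemma \ref{lem:contraction} applied to $\pi_1^{-1}(Z^-\setminus Z^+)$ shows that $\Phi$ maps $Z^-$ birationally onto $Z^+$. In both cases we obtain a birational map from $S^-$ to $S^+$,
\begin{equation*}
(Y,\xi)\mapsto(X,\eta),\qquad\text{with}\quad X=Y\quad\text{or}\quad R_0(Y,X)=0.
\end{equation*}
Birational maps preserve holomorphic forms. By lemma \ref{lem:S}(a), we have $\eta=g\xi$ for an invertible linear map $g$.

We claim that $\pair{\eta}{y}=0$. The equation $R_0(X,O,\eta)=0$ gives $\pair{\eta}{x}=0$, which settles the case $X=Y$. In the other case both $R_0(X,Y,\eta)$ and $R_0(Y,X,\eta)$ vanish, and their difference is $2x_0\pair{\eta}{y}$. The claim follows, since $x_0$ does not vanish identically on $Z^+$ by lemma \ref{lem:S}(b).

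By lemma \ref{lem:S}(c), we get $\pair{g\xi}{y}=R_0(A,Y,\xi)$ identically, for some $A=(a_0,a)$. The choice $Y=O$ gives $a=0$, and then $g=a_0I$. So $\eta=\xi$ in $\PP(W^*)$.

Put $\overline Y=(-y_0,y)$. On $S^-$ we have $\pair{\xi}{y}=R_0(O,Y,\xi)=0$, and hence $R_0(\overline Y,\cdot,\xi)=R_0(\cdot,Y,\xi)=0$. Thus $(\overline Y,\xi)\in S^+$, and lemma \ref{lem:S}(d) gives $X=\overline Y$ in general. If $X=Y$, it follows that $y_0y$ vanishes on $Z^-$. If $R_0(Y,X)=0$, it follows that $2y_0y-Q(y)$ vanishes on $Z^-$. Both conclusions contradict lemma \ref{lem:S}(b).
\end{proof}

\begin{lemma}
\label{lem:subspace}
Let $U\subset W$ be a subspace of dimension at least two with $Q(U,U)\subset U$. Suppose that a nonzero covector $\xi$ annihilates $U$, and that $\pair{\xi}{Q(a,\cdot)}$ is a multiple of $\xi$ for every $a\in U$. Then $Q$ is degenerate.
\end{lemma}

\begin{proof}
Write $\pair{\xi}{Q(a,\cdot)}=s(a)\xi$, with $s$ linear on $U$. The determinant of the endomorphism $b\mapsto Q(a,b)-s(a)b-s(b)a$ of $U$ is a homogeneous polynomial of positive degree in $a$. It has a zero $a\neq0$, because $\dim U\geq2$. A nonzero $b$ in the kernel gives a solution of (\ref{degenerate}).
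\end{proof}

\begin{rk}
\label{rk:hyperplane}
If the hyperplane $U=\ker\xi$ is invariant under $\dot x=Q(x)$, then $\pair{\xi}{Q(x)}$ is divisible by $\pair{\xi}{x}$, and lemma \ref{lem:subspace} applies.
\end{rk}

We now write out (\ref{cyclic}). Put $\iota\xi=(\pair{\xi}{u},J\xi)$ and $\alpha\eta=(\pair{\eta}{v},K\eta)$, with $u,v\in W$ and $n\times n$ matrices $J,K$, regarded as maps $W^*\to W$. For $Y=(0,w)$ we obtain
\begin{multline}
\label{E1}
\pair{\xi}{Q(K\eta,w)}-\pair{\eta}{Q(J\xi,w)}\\
=\pair{\eta}{v}\pair{\xi}{(I-\epsilon B)w}+\pair{\xi}{u}\pair{\eta}{(I+\epsilon B)w},
\end{multline}
and for $Y=O$ we obtain
\begin{equation}
\label{E2}
\pair{\eta}{(I-\epsilon B)J\xi}+\pair{\xi}{(I+\epsilon B)K\eta}
=4\epsilon^2\big(\pair{\xi}{u}\pair{\eta}{c}-\pair{\eta}{v}\pair{\xi}{c}\big).
\end{equation}

\begin{defn}
The \textbf{reduced system} is the linear system for $(J,K,u,v)$ that consists of (\ref{E1}) for all $\xi,\eta,w$ and of (\ref{E2}) for all $\eta=\xi$. We denote by $\mathcal J$ the space of skew-symmetric matrices $J$ for which $\pair{\xi}{Q(J\eta,w)}$ is symmetric in $\xi,\eta$ for every $w$.
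\end{defn}

\begin{lemma}
\label{lem:linear}
Every nonzero element of $\mathcal J$ is invertible. For all but finitely many $\epsilon$, the solutions of the reduced system are exactly the tuples $(J,J,0,0)$ with $J\in\mathcal J$.
\end{lemma}

\begin{proof}
These tuples solve the reduced system for every $\epsilon$. The coefficients of the system are polynomials in $\epsilon$, so for all but finitely many $\epsilon$ its rank is at least its rank at $\epsilon=0$. Hence it suffices to show that every solution at $\epsilon=0$ has the stated form, with $J$ zero or invertible.

\smallskip
\noindent(i) We show that $K=J$, $v=-u$, and $J$ is skew-symmetric. Put $X(\xi)=(\pair{\xi}{u+v},(K-J)\xi)$. Equation (\ref{E1}) with $\eta=\xi$ says that
\begin{equation*}
R_0(X(\xi),Y,\xi)=-y_0\pair{\xi}{(K-J)\xi}\qquad\text{for all }Y,\xi.
\end{equation*}
The left hand side vanishes on $S^-$. By lemma \ref{lem:S}(a) and (b), the quadratic form $\pair{\xi}{(K-J)\xi}$ is zero. Therefore $(X(\xi),\xi)\in S^+$ whenever $X(\xi)\neq0$. As $\dim S^+<\dim\PP(W^*)$, the linear map $X(\xi)$ must vanish. So $K=J$ and $v=-u$, and (\ref{E2}) with $\eta=\xi$ gives $\pair{\xi}{J\xi}=0$.

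Equation (\ref{E1}) now reads
\begin{equation}
\label{E3}
\pair{\xi}{Q(J\eta,w)}-\pair{\eta}{Q(J\xi,w)}=\pair{\xi}{u}\pair{\eta}{w}-\pair{\eta}{u}\pair{\xi}{w}.
\end{equation}
If $J=0$, this gives $u=0$. Assume that $J\neq0$. Put $w=J\theta$ and sum over the cyclic permutations of $\xi,\eta,\theta$. The left hand side cancels by the symmetry of $Q$, and we are left with
\begin{equation}
\label{E4}
\pair{\xi}{u}\pair{\eta}{J\theta}+\pair{\eta}{u}\pair{\theta}{J\xi}+\pair{\theta}{u}\pair{\xi}{J\eta}=0.
\end{equation}

\smallskip
\noindent(ii) We show that $J$ is invertible. Suppose not, and let $U$ be the image of $J$. It has dimension at least two, and it is the annihilator of $\ker J$. For $\xi\in\ker J$, equation (\ref{E4}) gives $\pair{\xi}{u}=0$. Then (\ref{E3}) gives
\begin{equation*}
\pair{\xi}{Q(J\eta,\cdot)}=-\pair{\eta}{u}\,\xi.
\end{equation*}
In particular, every $\xi\in\ker J$ annihilates $Q(U,U)$, so $Q(U,U)\subset U$. By lemma \ref{lem:subspace}, $Q$ is degenerate, a contradiction.

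\smallskip
\noindent(iii) We show that $u=0$. Since $J$ is invertible, $n$ is even and $n\geq4$. A subspace of $W^*$ of dimension at least $n-1$ is then not isotropic for $J$. So there are $\eta,\theta$ that annihilate $u$ and satisfy $\pair{\eta}{J\theta}\neq0$. Equation (\ref{E4}) gives $u=0$, and (\ref{E3}) gives $J\in\mathcal J$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
Let $N$ consist of $0$ and the exceptional values in lemmas \ref{lem:R0}, \ref{lem:short} and \ref{lem:linear}. If (i) holds, we add the values for which $\Ht(\cdot,\epsilon)$ is constant. There are finitely many of these, because $\Ht$ is rational in $\epsilon$ and $\Ht(\cdot,0)=H$ is not constant. Let $\epsilon\notin N$.

\smallskip
\noindent(1) \emph{The equivalence.} The implication (i)$\Rightarrow$(ii) follows from (\ref{CMOQ}), and (ii)$\Rightarrow$(iii) is trivial. Assume (iii). By lemma \ref{lem:short} we are in case (2) of proposition \ref{prop:pencil}. So (\ref{E1}) and (\ref{E2}) have a nonzero solution. By lemma \ref{lem:linear} it is $(J,J,0,0)$ with an invertible $J\in\mathcal J$. The full equation (\ref{E2}) becomes
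\begin{equation*}
\epsilon\pair{\xi}{BJ\eta}=\epsilon\pair{\eta}{BJ\xi}.
\end{equation*}
Since $f'(x)=2Q(x,\cdot)+B$, the matrix $f'(x)J$ is symmetric for every $x$. Then so is $J^{-1}f'(x)$. Hence $J^{-1}f$ is the gradient of a cubic polynomial, which proves (i).

For any representation $f=J\nabla H$ as in (i), the matrix $J$ lies in $\mathcal J$. It is nonzero because $Q\neq0$, so it is invertible.

\smallskip
\noindent(2) \emph{The pencil of $\Ht$.} Assume (i), and write $H=H_3+H_2+H_1$ as a sum of homogeneous parts. We use the expression found by Suris \cite[Theorem 1]{Sur24}:
\begin{equation}
\label{bilinear}
3\Ht=\frac{1}{2\epsilon}\,x^TJ^{-1}\x+H_2(x,\x)+H_1(x)+H_1(\x),
\end{equation}
where $H_2(\cdot,\cdot)$ is the polarization of $H_2$. To check it, multiply (\ref{KHK}) by $x^TJ^{-1}$ and compare with $3\Ht=3H(x)+\nabla H(x)^T(\x-x)$.

By (\ref{bilinear}), $\Ht$ is a quotient of two bilinear forms in $X$ and $\hPhi(X)$. So its pencil has degree at most $n+1$. By proposition \ref{prop:pencil} the degree is exactly $n+1$.

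The general member of this pencil is irreducible. Otherwise, by the theorems of Bertini and L\"uroth, the algebraic closure of $\C(\Ht)$ in the field of rational functions is $\C(G)$, where the pencil of $G$ has smaller degree. Composition with $\Phi$ is an automorphism of $\C(G)$, so $\Phi$ preserves the pencil of $G$. This contradicts proposition \ref{prop:pencil}.

\smallskip
\noindent(3) \emph{Uniqueness.} Let $F$ be as in (iii), with a pencil of degree $m(n+1)$. Let $D$ be a general member of the pencil of $\Ht$, and choose a point $p\in D$ outside $Z^-\cup Z^0\cup Z^+$. Let $D'$ be a member of the pencil of $F$ through $p$. If $D$ were not contained in $D'$, then the intersection cycle $D\cdot D'$ would have degree $m(n+1)^2$. It would contain $m(Z^-+Z^0+Z^+)$, which already has this degree, and a further component through $p$. So $D\subset D'$. Thus $F$ is constant on the general level set of $\Ht$, and it is a rational function of $\Ht$.

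\smallskip
Finally, let $B=0$ and $c=0$. Then all maps $\Phi(\cdot,\epsilon)$ with $\epsilon\neq0$ are conjugate by dilations, which identify the functions $\Ht(\cdot,\epsilon)$ up to constant factors. So the statements for one $\epsilon\neq0$ imply them for all.
\end{proof}

\begin{rk}
If $f$ is real, then $J$ and $H$ can be chosen real. Indeed, the conditions that $J\in\mathcal J$ and that $BJ$ is symmetric are real linear equations, and each of their nonzero solutions is invertible.
\end{rk}

\section{Proof of proposition \ref{prop:pencil}}
\label{sec:pencil}

We compare the base locus of the pencil with the base locus of its lift to $\Gamma$, using both projections. For intersection cycles and their push-forwards we refer to \cite{Ful98}.

\begin{proof}[Proof of proposition \ref{prop:pencil}]
The argument has four steps.

\smallskip
\noindent(1) \emph{Multiplicities.} Let $m_\pm$ be the multiplicity of the general member of the pencil along $Z^\pm$. The relation $F\circ\Phi=\mu\circ F$ says that $F\circ\pi_1$ and $F\circ\pi_2$ define the same pencil without fixed components on $\Gamma$. By lemma \ref{lem:Gamma}, its class is
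\begin{equation*}
dL_1-m_+(nL_1-L_2)=dL_2-m_-(nL_2-L_1).
\end{equation*}
Comparing coefficients gives $d=nm_++m_-=m_++nm_-$. Hence $m_+=m_-=m$ and $d=m(n+1)$, and the pencil on $\Gamma$ has class $m(L_1+L_2)$.

\smallskip
\noindent(2) \emph{Base cycles.} Let $\Sigma$ be the intersection cycle of two distinct members of the pencil on $\PP(V)$, and let $\widetilde\Sigma$ be the corresponding cycle on $\Gamma$. Both are effective, of codimension two, and independent of the choice of the two members. We claim that
\begin{equation}
\label{balance}
\Sigma=\pi_{1*}\widetilde\Sigma+m^2Z^+=\pi_{2*}\widetilde\Sigma+m^2Z^-.
\end{equation}
Since $\pi_1$ is an isomorphism outside $Z^+$, the difference $\Sigma-\pi_{1*}\widetilde\Sigma$ is a multiple of $Z^+$. We have $\deg\Sigma=m^2(n+1)^2$. The degree of $\pi_{1*}\widetilde\Sigma$ is the intersection number $m^2(L_1+L_2)^{n+2}L_1^{n-2}$ on $\PP^n\times\PP^n$, which equals $m^2\binom{n+2}{2}$. Now
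\begin{equation*}
(n+1)^2-\binom{n+2}{2}=\frac{n(n+1)}{2}=\deg Z^+,
\end{equation*}
so the multiple is $m^2$. The same argument applies to $\pi_2$.

\smallskip
\noindent(3) \emph{The orbit of $Z^-$.} Let $\beta$ be the coefficient of $Z^-$ in $\Sigma$. By (\ref{balance}), $\beta\geq m^2$. Put $Z_0=Z^-$. Suppose that we have constructed distinct varieties $Z_0,\dotsc,Z_k$, all different from $Z^+$, each birational to $S^-$ and each with coefficient $\beta$ in $\Sigma$.

Let $C_k$ be the closure of $\pi_1^{-1}(Z_k\setminus Z^+)$. It is birational to $S^-$ and has coefficient $\beta$ in $\widetilde\Sigma$. If $\pi_2(C_k)=Z^-$, then the coefficient of $Z^-$ in (\ref{balance}) gives $\beta\geq\beta+m^2$, which is impossible. By lemma \ref{lem:contraction}, $\pi_2$ is therefore a local isomorphism at the general point of $C_k$. So $Z_{k+1}=\pi_2(C_k)$ is birational to $S^-$, differs from $Z_0$, and has coefficient $\beta$ in $\Sigma$. It also differs from $Z_1,\dotsc,Z_k$, because $Z_{j+1}$ determines $C_j$ and hence $Z_j$.

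The cycle $\Sigma$ has finitely many components, so the construction stops: we have $Z_\ell=Z^+$ for some $\ell\geq0$. If $\ell=0$, then $\hPhi$ vanishes on $Z^-$. If $\ell=1$, then $\hPhi$ maps $Z^-$ into the zero set of $\hPhi$. Both possibilities belong to case (1) of the proposition.

\smallskip
\noindent(4) \emph{The length of the orbit.} Let $\ell\geq2$. From $\beta\geq m^2$ and $\deg\Sigma=m^2(n+1)^2$ we get $\sum_{k=0}^\ell\deg Z_k\leq(n+1)^2$. The two ends contribute $n(n+1)$, so that
\begin{equation*}
\sum_{k=1}^{\ell-1}\deg Z_k\leq n+1.
\end{equation*}
Each $Z_k$ has geometric genus $n$. By lemma \ref{lem:genus}, it follows that $\ell=2$ and that $Z^0=Z_1$ has degree $n+1$. The three degrees then add up to $(n+1)^2$. At the general point of $Z^-$, the map $\Phi$ is a local isomorphism that preserves the pencil. So the general member has multiplicity $m$ along $Z^0$ as well, and every member has multiplicity at least $m$ along all three varieties.

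The variety $S^-$ is a smooth model of $Z^0$, by means of the map $(Y,\xi)\mapsto\Phi(Y)$. By lemmas \ref{lem:genus} and \ref{lem:S}(a), this map is given by linear forms in $\xi$. That is, $\Phi(Y)=\iota\xi$ at the general point of $S^-$, for a nonzero linear map $\iota\colon W^*\to V$. Consequently, for each $\eta$, the bilinear form $(Y,\xi)\mapsto R(Y,\iota\xi,\eta)$ vanishes on $S^-$. By lemma \ref{lem:S}(c), it equals $R(\alpha\eta,Y,\xi)$ for a vector $\alpha\eta\in V$, which can be chosen to depend linearly on $\eta$. This is (\ref{cyclic}).
\end{proof}

\section{Proof of proposition \ref{prop:generic}}

\begin{proof}[Proof of proposition \ref{prop:generic}]
Let $\mathcal Q$ be one of the three spaces. Degeneracy is a Zariski closed condition, so we have to show that the general $Q\in\mathcal Q$ is nondegenerate. Consider the $n+1$ equations $R_0(X,\cdot,\xi)=0$ as equations for $(Q,X,\xi)$. Their differentials are dependent at a solution exactly if there is a solution of (\ref{degenerate}), with $X=(s,a)$, such that in addition
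\begin{equation}
\label{extra}
\pair{\xi}{Q'(a,b)}=0\qquad\text{for all }Q'\in\mathcal Q.
\end{equation}
Suppose that this never happens for $Q$ in some dense open subset of $\mathcal Q$. Then the total space of the family $S^+$ is smooth over that subset. By generic smoothness, for general $Q$ the equations have independent differentials with respect to $(X,\xi)$ alone. This is nondegeneracy.

\smallskip
\noindent(1) Condition (\ref{extra}) is impossible for nonzero $a,b,\xi$.

\smallskip
\noindent(2) Condition (\ref{extra}) says that every symmetric trilinear form vanishes on $(J^T\xi,a,b)$. This is impossible for three nonzero vectors.

\smallskip
\noindent(3) Identify $W^*$ with $W$ by the form $x^Ty$. The space $\mathcal Q$ is the kernel of total symmetrization. So (\ref{extra}) says that the tensor $\xi\otimes(a\otimes b+b\otimes a)$ is totally symmetric, which forces $a,b,\xi$ to be proportional. After rescaling we have $a=b=\xi$. Then (\ref{degenerate}) gives $a^Ta=0$, $s=t$ and $Q(a)=2sa$. Differentiating $x^TQ(x)=0$ at $a$ gives
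\begin{equation*}
0=w^TQ(a)+2a^TQ(a,w)=4s\,a^Tw\qquad\text{for all }w.
\end{equation*}
Hence $s=0$ and $Q(a)=0$.

It remains to see that the general $Q\in\mathcal Q$ has no zero on the projective quadric $a^Ta=0$. For fixed $a\neq0$, the map $Q\mapsto Q(a)$ sends $\mathcal Q$ onto $a^\perp$. Indeed, if $p^Ta=1$ and $q^Ta=0$, then $Q(x)=(p^Tx)\big((p^Tx)q-(q^Tx)p\big)$ lies in $\mathcal Q$ and has $Q(a)=q$. So $Q(a)=0$ imposes $n-1$ conditions, while the quadric has dimension $n-2$.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:dense}]
By theorem \ref{thm:main}, the map $\Phi$ has no nonconstant rational integral for $\epsilon\notin N$. If $F$ were such an integral of $\Phi^k$, then one of the elementary symmetric functions of $F,F\circ\Phi,\dotsc,F\circ\Phi^{k-1}$ would be one of $\Phi$.

By a theorem of Amerik and Campana \cite{AC08}, if a dominant rational self-map of a complex projective variety has no nonconstant invariant rational function, then the orbit of every point outside a countable union of proper subvarieties is Zariski dense. Such a union meets $\R^n$ in a set of measure zero.

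For the last statement, use proposition \ref{prop:generic}(3). The general element of that space has nonzero divergence, as the example $Q(x)=(x^Tx)p-(p^Tx)x$ with $\operatorname{div}Q=(1-n)p^Tx$ shows.
\end{proof}

For concrete fields there is a simple sufficient test. Let $M_\xi$ be the symmetric matrix of the quadratic form $\pair{\xi}{Q(x)}$. Then
\begin{equation*}
\delta(\xi)=\xi^T\operatorname{adj}(M_\xi)\,\xi=\pm\det R_0(\cdot,\cdot,\xi).
\end{equation*}
At a solution of (\ref{critical}), the derivative of this determinant in any direction $\eta$ is a multiple of $R_0(X,Y,\eta)=0$. So $Q$ is nondegenerate if $d\delta(\xi)\neq0$ for all $\xi\neq0$. This test also applies for $n=2$.

\begin{ex}
For $Q(x)=(x_2^2,x_3^2,x_1^2)$ we find $\delta=\xi_1^3\xi_2+\xi_2^3\xi_3+\xi_3^3\xi_1$, which defines the smooth Klein quartic. Thus $Q$ is nondegenerate. Whatever linear and constant terms are added, the discretization has no nonconstant rational integral for all but finitely many $\epsilon$.
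\end{ex}

\begin{ex}
\label{ex:plane}
For $n=2$ and $f=Q=(x_1^2,x_2^2)$ we find $\delta=\xi_1\xi_2(\xi_1+\xi_2)$, so $Q$ is nondegenerate. The field is not Hamiltonian for a constant $J$, as its divergence is nonzero. Nevertheless $1/\x_i=1/x_i-2\epsilon$, and $1/x_1-1/x_2$ is an integral. In the plane the singular sets consist of three points each, whose orbits need not behave in the same way.
\end{ex}

\section{Conclusions}

For $n\geq3$ and a nondegenerate leading part, the condition of \cite{CMOQ13} is necessary as well as sufficient for the Kahan-Hirota-Kimura map to have a rational integral, and (\ref{CMOQ}) generates all such integrals. Any other mechanism that produces rational integrals for infinitely many step sizes must therefore be confined to degenerate leading parts. The proof also shows where the symplectic structure comes from: the matrix $J$ describes the action of $\Phi$ on the singular set of its inverse.

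Three questions remain open. We have not classified the degenerate fields whose discretization has an integral. We do not know whether $N$ can be reduced to $0$ and the values at which $R_\epsilon$ is degenerate. Finally, our method is algebraic, and it does not decide whether the formal integrals of \cite{Zan16} can exist for non-Hamiltonian fields with nondegenerate $Q$.

\end{document}
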